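# Convergence Time of Neural Networks for Sparse Approximation Without Restricted Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract**—The Locally Competitive Algorithm (LCA) is a Hopfield-style network for $\ell_1$-regularized least squares. Known bounds that keep its settling time small as the number of nodes $N$ grows rely on restricted isometry, which many useful dictionaries lack. We remove this assumption when the signal coefficients are random and each node has a small random input offset. For a network with saturating outputs, we show that the active set of the solution is exactly a determinantal point process once the estimation error is given. This has two consequences. For every dictionary of bounded norm, the mean squared distance per node to the solution decays as $C/t$, with $C$ independent of $N$, and this rate is optimal. If the coherence is also below a small multiple of $\log^{-3/2}N$, the network converges exponentially from every initial state with speed of order $1/\log^2N$, at any sparsity level. Without saturation, the mean absolute distance per node still vanishes at a rate independent of $N$.

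## I. Introduction

Sparse approximation describes a signal by a few elements of an overcomplete dictionary. It is a standard tool for inverse problems and a leading model of sensory coding [3]. Its main cost is the nonsmooth optimization program that must be solved for each new signal. The Locally Competitive Algorithm (LCA) [2] solves this program with a network of thresholding nodes, and it has been implemented in analog and neuromorphic hardware [4], [5]. The case for such networks rests on the expectation that a larger problem needs more nodes but little more time.

Balavoine, Romberg and Rozell [1] proved that the LCA converges, and that it converges exponentially if the subdictionaries it visits are well conditioned. They left the estimation of this conditioning open. Later work obtained it from the restricted isometry property (RIP) [6], [7]. However, the RIP fails for coherent dictionaries such as those learned from images. Even the union of spikes and sinusoids in $\mathbb R^M$ can have dependent sets of $O(\sqrt M)$ columns [8]. Results for arbitrary dictionaries give convergence without a rate [9], a rate for the objective value [10], or a linear rate with an uncontrolled dictionary-dependent constant [11]. Dimension-free control of near-minimizers is known for Gaussian dictionaries [12], [13]. Incoherent dictionaries are well conditioned on sparse random supports [14], [15], but the support of the solution is selected by the data and need not be small. Finally, random perturbations are known to remove degeneracy [16]–[18]. To our knowledge, no published result of that kind bounds the distance to the solution uniformly in the dimension for an arbitrary fixed dictionary.

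This paper bounds the settling time with no RIP and no sparsity assumption. The dictionary is deterministic, and the randomness lies in the input and in the offsets of the nodes. Section III shows that the solution samples its active columns in proportion to their squared volume. From this we derive dimension-free convergence for every dictionary of bounded norm. Section IV shows that mild incoherence gives global exponential convergence, and that all switching ends in polylogarithmic time. Section V shows that the general rate is optimal and that neither source of randomness can be dropped.

## II. Background

This section states the problem, the network, and the deterministic facts used later. We write $\|\cdot\|$ for the Euclidean and operator norms and $G_S$ for a principal submatrix. Inverses of submatrices are padded with zeros.

### A. Sparse Approximation

Let $\Phi\in\mathbb R^{M\times N}$ have columns $\Phi_n$, and let $G=\Phi^T\Phi$. Given $\lambda>0$ and $A\in(0,\infty]$, we minimize

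$$V(a)=\tfrac12\|y-\Phi a\|^2+\lambda\|a\|_1-b^Ta,\qquad a\in[-A,A]^N. \tag{1}$$

The vector $b$ models the input offsets of the nodes, and $A$ is the level at which their outputs saturate. Basis Pursuit De-Noising is the case $b=0$, $A=\infty$. We always make the following two assumptions.

**(A1)** The columns of $\Phi$ have unit norm, and $\|G\|\le L$.

**(A2)** The input is $y=\Phi x+v$, where $v$ is arbitrary and fixed. The variables $x_1,\dots,x_N,b_1,\dots,b_N$ are independent. Each $x_n$ has a density $f_n>0$, and each $b_n$ has a density $g_n\le1/\sigma$. If $A=\infty$, then $|b_n|\le\lambda/2$.

For the saturating network we add a third assumption.

**(A3)** $A<\infty$, and $f_n(s)\le\kappa f_n(s')$ whenever $|s-s'|\le2A$.

Under (A3) we decrease $\sigma$ if necessary so that $\sigma\le\min(\lambda,A)$, and we set

$$z=2\kappa A/\sigma\ge2 .$$

*Remark.* The Laplace and Cauchy priors of sparse coding satisfy (A3), as do their mixtures with a narrow Gaussian peak at zero. Independent noise can be placed in $v$ by conditioning. Assumption (A2) also covers any deterministic signal in white Gaussian noise of variance $\eta^2$. Indeed, such noise has the law of $\Phi x+v'$, with independent $x\sim\mathcal N(0,\eta^2I/L)$ and $v'\sim\mathcal N(0,\eta^2(I-\Phi\Phi^T/L))$.

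The minimum of (1) is concave in $b$, and each minimizer gives it a supergradient $-a$. A concave function is differentiable almost everywhere, so the minimizer $a^*$ is almost surely unique.

### B. LCA Structure

With unit time constant, the network is

$$\dot u=-u-(G-I)a+\Phi^Ty+b,\qquad a_n=T_\lambda(u_n), \tag{2}$$

where $T_\lambda(u)=\operatorname{sign}(u)\min\{(|u|-\lambda)_+,A\}$. Its fixed point is $u^*=a^*+w$, where $w=\Phi^T(y-\Phi a^*)+b$.

The *active set* is $\Gamma=\{n:0<|a_n^*|<A\}$. An active node has $w_n=\lambda s_n$, where $s_n=\operatorname{sign}a_n^*$. The other nodes are silent or saturated, and we call them *frozen*. The *margin* of a frozen node is $m_n=\big||w_n|-\lambda\big|$, the distance from $u_n^*$ to the nearest breakpoint of $T_\lambda$. A *switch* occurs when a state crosses a breakpoint.

### C. LCA Node Dynamics

Write $\tilde a=a-a^*$, $\tilde u=u-u^*$ and $\Delta(a)=V(a)-V(a^*)$. Expanding (1) gives

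$$\Delta(a)=\tfrac12\|\Phi\tilde a\|^2+\sum_n\big(\lambda|a_n|-\lambda|a_n^*|-w_n\tilde a_n\big).$$

A frozen node contributes at least $m_n|\tilde a_n|$ to the sum. An active node contributes $2\lambda\psi_n(\tilde a_n)$, where $\psi_n(d)=\operatorname{dist}(a_n^*+d,\ s_n[0,A])$. Hence

$$\Delta(a)\ge\Psi(\tilde a)+2\lambda\sum_{n\in\Gamma}\psi_n(\tilde a_n),\qquad \Psi(d)=\tfrac12\|\Phi d\|^2+\sum_{n\notin\Gamma}m_n|d_n|. \tag{3}$$

We use the classical energy function

$$W=\sum_n\int_{u_n^*}^{u_n}\big(T_\lambda(s)-a_n^*\big)\,ds,$$

which also appears in [1, Lemma 1]. It is at most $N(A^2/2+\lambda A)$ at $u=0$.

**Lemma 1.** *Along (2), the dissipation $Q=-\dot W$ satisfies*

1. $Q\ge\Delta(a)$;
2. $\tfrac12\|\tilde a\|^2\le W\le\min\{Q+\tfrac12\|\tilde a\|^2,\ \tfrac12\|\tilde u\|^2\}$;
3. $\Delta(a(t))\le W(0)/t$.

*Proof.* The vector $-\dot u=\tilde u-\tilde a+G\tilde a$ is a subgradient at $a$ of the constrained objective, and $Q=-\tilde a^T\dot u$. This gives part 1. Since $T_\lambda$ is nondecreasing and 1-Lipschitz, the $n$th term of $W$ lies between $\tilde a_n^2/2$ and $\tilde a_n\tilde u_n-\tilde a_n^2/2$. This gives part 2. Finally, $\frac{d}{dt}V(a)=-\dot u^T\dot a=-\|\dot a\|^2$ almost everywhere. Thus $\Delta(a(t))$ is nonincreasing, and integrating part 1 gives part 3. ∎

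## III. Convergence Results

By Lemma 1, the objective decreases quickly for every dictionary. The difficulty is that a point with a nearly optimal objective can be far from $a^*$. Section III-A identifies the law of the fixed point, and Section III-B uses it to exclude such points.

### A. Distribution of the Fixed Point

A random set $S$ is *determinantal with kernel* $H\succeq0$ if $\mathbb P(S=S_0)$ is proportional to $\det H_{S_0}$. Equivalently, $\mathbb P(B\subseteq S)=\det K_B$ for all $B$, where $K=H(I+H)^{-1}$ [19].

**Theorem 1.** *Let $e=a^*-x$. The pair $(e,u^*)$ has density*

$$\det G_{\Gamma(u)}\prod_n f_n\big(T_\lambda(u_n)-e_n\big)\,g_n\big(u_n-T_\lambda(u_n)-c_n\big), \tag{4}$$

*where $c=\Phi^T(v-\Phi e)$ and $\Gamma(u)=\{n:\lambda<|u_n|<\lambda+A\}$. Consequently:*

1. *Given $(e,\Gamma)$, the states $u_n^*$ are independent. For $n\in\Gamma$, given also $s_n$, the output $a_n^*$ has density proportional to $f_n(\cdot-e_n)$ on $s_n(0,A)$.*
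2. *Under (A3) and given $e$, the set $\Gamma$ is determinantal with kernel $Z^{1/2}GZ^{1/2}$, where $Z$ is diagonal and $0\preceq Z\preceq zI$.*
3. *Under (A3), the density in part 1 lies between $1/(\kappa A)$ and $\kappa/A$. Given $(e,\Gamma)$, each frozen margin has density at most $2z/A$.*

Inverting the optimality conditions to obtain a density with a Gram determinant is due to Zhou [20]; see also [21]. The new step is to randomize the signal as well and to condition on $e$. The determinant is then the only interaction between nodes.

*Proof.* Consider the piecewise affine map

$$(e,u)\mapsto(x,b)=\big(T_\lambda(u)-e,\ \ u-T_\lambda(u)-\Phi^T(v-\Phi e)\big).$$

A preimage of $(x,b)$ is a fixed point $u$ together with $e=T_\lambda(u)-x$, so it is almost surely unique. Let $D$ be the diagonal indicator of $\Gamma(u)$. The Jacobian matrix is $\begin{bmatrix}-I&D\\ G&I-D\end{bmatrix}$, whose determinant is $\pm\det(I-D+GD)=\pm\det G_{\Gamma(u)}$. The area formula gives (4), and part 1 follows.

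Now fix $e$, and view the $n$th factor of (4) as a measure in $u_n$. Let $f^-$ be the infimum of $f_n$ on $[-e_n-A,-e_n+A]$. The active region has mass at most $2A\kappa f^-/\sigma$. On the frozen region, $u_n-T_\lambda(u_n)$ sweeps the real line once, so that region has mass at least $f^-$. Taking $Z_{nn}$ to be the ratio of the two masses proves part 2. The first claim of part 3 is immediate from (A3). Each margin value corresponds to at most four states, so its density is at most $4\kappa/\sigma=2z/A$. ∎

For a determinantal set, Jacobi's identity $\det(H_S^{-1})_B=\det H_{S\setminus B}/\det H_S$ gives

$$\mathbb E\big[1_{\{B\subseteq S\}}\det(H_S^{-1})_B\big]\le\frac{\sum_{S\supseteq B}\det H_{S\setminus B}}{\sum_S\det H_S}\le1 .$$

Take $B$ to be a singleton in Theorem 1, or expand a determinant in principal minors. This yields, respectively,

$$\mathbb E\operatorname{tr}G_\Gamma^{-1}\le zN,\qquad \mathbb E\det(I+DH_S^{-1}D)\le\exp(\operatorname{tr}D^2) \tag{5}$$

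for every diagonal $D$.

### B. Dimension-Free Convergence

Our first convergence theorem places no condition on the angles between dictionary elements.

**Theorem 2.** *Assume (A1)–(A3), and let $C_0=140L\kappa^2z^2A^2$. For every $\theta>0$,*

$$\mathcal E(\theta):=\sup_{a\in[-A,A]^N}\Big\{\|a-a^*\|^2-\frac{\Delta(a)}{\theta}\Big\}\quad\text{satisfies}\quad\mathbb E\,\mathcal E(\theta)\le C_0\theta N. \tag{6}$$

*For any initial state, which may depend on the data, and all $t\ge0$,*

$$\frac1N\mathbb E\|a(t)-a^*\|^2\le\frac{6C_0}{t+3}+\frac{18\,\mathbb EW(0)}{N(t+3)^2}. \tag{7}$$

A network started at rest therefore reaches mean squared distance $\varepsilon$ per node in time $O(1/\varepsilon)$. The constant does not depend on $M$, $N$ or $v$, and it depends on $\Phi$ only through $L$.

The proof, in Appendix A, combines two effects. By (5), the active subdictionary has few nearly null directions. By Theorem 1, the active outputs lie at independent random distances from the ends of their linear ranges. These many independent obstacles block all of the few nearly null directions at once.

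*Remark.* Bound (6) concerns the objective, so it applies to digital solvers too. Iterative soft thresholding with step $1/L$, clipped at $A$, satisfies $\|\tilde a^{k+1}\|^2\le\|\tilde a^k\|^2-2\Delta(a^{k+1})/L$ [10]. Put $\epsilon_k=\mathbb E\|\tilde a^k\|^2/(2LC_0N)$. Optimizing $\theta$ in (6) gives $\epsilon_{k+1}+\epsilon_{k+1}^2\le\epsilon_k$, and hence $\epsilon_k\le2/k$. A dimension-free number of matrix-vector products thus approximates the solution itself.

The next theorem treats the usual unbounded soft threshold. It also allows Gaussian $x$.

**Theorem 3.** *Assume (A1) and (A2) with $A=\infty$. Suppose that $\mathbb E\|x\|^2$, $\mathbb E\|y\|^2$, $\mathbb E\|a^*\|^2$ and $\mathbb E\|u(0)\|^2$ are at most $PN$. For $R\ge1$, suppose that $f_n\ge\varphi_R>0$ on $[-2R,2R]$ for all $n$. Then, for $t\ge1$,*

$$\frac1N\mathbb E\|a(t)-a^*\|_1\le C\Big(\frac1R+\varphi_R^{-3/2}\,t^{-1/12}\Big),$$

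*where $C$ depends only on $L$, $\lambda$, $\sigma$ and $P$.*

Choosing first $R$ and then $t$ gives a settling time independent of $N$ for any accuracy. The statement also holds for a random $v$ independent of $(x,b)$, as in the Gaussian noise model above. The proof is in Appendix B.

## IV. Exponential Convergence Rate

Errors per node are most informative when a constant fraction of the nodes is active, and they allow a few nodes to lag. We now show that mild incoherence forces the entire state to converge exponentially. For $N\ge3$, define

$$\nu=\max_{j\ne n}|G_{jn}|,\qquad \ell=\log N,\qquad\rho=\frac{10^{-6}}{(zL)^3\ell},\qquad\gamma=\frac{\rho^2}{16zL^2}.$$

**Theorem 4.** *Assume (A1)–(A3) and $\nu\le\rho/\sqrt\ell$. With probability at least $1-5/N$, every trajectory of (2) satisfies*

$$\|u(t)-u^*\|\le3L\,\|u(0)-u^*\|\exp(-\gamma t/2)\qquad\text{for all }t\ge0,$$

*and makes no switch after time $\frac2\gamma\log\big(6LzN^2\|u(0)-u^*\|/A\big)$.*

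For fixed $z$ and $L$, the speed is of order $1/\log^2N$. From any polynomially bounded initial error, the final active set is reached in time $O(\log^3N)$. These are the two main conclusions of [1], now with explicit constants and with no hypothesis on the visited active sets or on the margins. The theorem covers spikes and sinusoids for large $N$, at every threshold and every sparsity level.

The proof rests on the following lemma, proved in Appendix C.

**Lemma 2.** *Assume (A1) and $\nu\le\rho/\sqrt\ell$. Let $S$ be determinantal with kernel $Z^{1/2}GZ^{1/2}$, where $Z$ is diagonal and $0\preceq Z\preceq zI$. Independently of $S$, let $\mathcal T$ contain each index independently with probability $q=\rho/L$. Then $G_{S\cup\mathcal T}\succeq\rho I$ with probability at least $1-4/N^2$.*

*Proof of Theorem 4.* Let $U$ consist of $\Gamma$ and the frozen nodes with $m_n\le m:=\rho A/(2zL)$. By Theorem 1, given $(e,\Gamma)$, the frozen nodes join $U$ independently, each with probability at most $q$. Lemma 2 then gives $G_U\succeq\rho I$ with probability at least $1-4/N^2$. On this event, (3) shows that every feasible $a$ satisfies

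$$\|\tilde a_{U^c}\|^2\le2A\|\tilde a_{U^c}\|_1\le\frac{2A\Delta}{m}=\frac{4zL}{\rho}\Delta,$$

$$\rho\|\tilde a_U\|^2\le2\|\Phi\tilde a\|^2+2L\|\tilde a_{U^c}\|^2\le\Big(4+\frac{8zL^2}{\rho}\Big)\Delta .$$

Hence $\gamma\|\tilde a\|^2\le\Delta(a)$. Lemma 1 gives $W\le(1+\frac1{2\gamma})Q\le Q/\gamma$. Thus $W(t)\le W(0)\exp(-\gamma t)$, and

$$\|\tilde a(t)\|\le\|\tilde u(0)\|\exp(-\gamma t/2).$$

Integrating $\dot{\tilde u}=-\tilde u+(I-G)\tilde a$ with $\|I-G\|\le L$ proves the bound on the state.

By part 3 of Theorem 1, each $u_n^*$ is within $\varepsilon$ of a breakpoint with probability at most $2z\varepsilon/A$. Take $\varepsilon=A/(2zN^2)$. Outside an event of probability $1/N$, no node is that close, so no switch occurs once $\|\tilde u\|<\varepsilon$. ∎

## V. Examples

Two examples show that the hypotheses and the general rate are not artifacts of the proofs.

### A. The Rate $1/t$ and the Offsets

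Take $\Phi=[I\ \ I]$, $\lambda=A=1$, $v=0$ and $u(0)=0$. Let each $x_n$ be standard Laplace and each $b_n$ uniform on $[-\sigma/2,\sigma/2]$, with $\sigma\le1$. The network splits into pairs of nodes, labeled 1 and 2, with a scalar input $y$.

Put $\beta=b_1-b_2$ and $d=u_1-u_2$. Then $\dot d=-d+(a_1-a_2)+\beta$, so $|a_1-a_2|\le|d|\le|\beta|t$. Consider the event

$$0<\beta<\min\{\sigma,1/(4t)\},\qquad 3/2<y+b_1<2 .$$

On this event $a_1^*>1/2$ and $a_2^*=0$, so $\tilde a_1^2+\tilde a_2^2\ge1/32$. Its probability is at least an absolute constant times $\min\{1,1/(\sigma t)\}$. Therefore, for an absolute $c>0$,

$$\tfrac1N\mathbb E\|a(t)-a^*\|^2\ge c\min\{1,1/(\sigma t)\}.$$

The rate in (7) is thus optimal, and no bound is uniform as $\sigma\to0$. Theorem 4 also fails without a condition on the dictionary.

### B. The Randomness of the Input

Let $N$ be even and $\Phi=\sqrt{N/(N-1)}\,(I-\mathbf 1\mathbf 1^T/N)$, which has $L\le2$ and $\nu=1/(N-1)$. Take $\lambda=1$, $A=8$, $v=0$ and the deterministic signal $x=4s$, where $s\in\{\pm1\}^N$ has zero sum. Let the offsets be uniform on $[-1/2,1/2]$, with average $\bar b$. Define

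$$a^0=x+\tfrac{N-1}{N}(b-\bar b\mathbf 1-s),\qquad u(0)=a^0+s .$$

Then $2\le s_na_n^0\le4$, and $\nabla V(a^0+c\mathbf 1)=-\bar b\mathbf 1$ for $|c|<2$. So $a(t)=a^0+\bar bt\mathbf 1$ while $|\bar b|t<2$.

We have $V(a^*)\le V(a^0)-2N|\bar b|$, and convexity then forces $\operatorname{sign}(\bar b)\mathbf 1^T(a^*-a^0)\ge2N$. Since $|\bar b|\le N^{-1/2}$ with probability at least $11/12$, with that probability

$$\|a(t)-a^*\|_1\ge N\qquad\text{for all }t\le\sqrt N .$$

Offsets alone therefore cannot give Theorem 2 or Theorem 4, even for an extremely incoherent dictionary.

## VI. Conclusion

With random inputs and offsets, the LCA does not need restricted isometry to settle quickly. Its active set is a volume sample of the dictionary. This yields a dimension-free settling time for all dictionaries of bounded norm, and exponential convergence for incoherent ones.

The results have limits. They concern the minimizer of the objective with offsets, their constants are large when the offsets are small, and Theorems 2 and 4 use saturation. We do not know whether the logarithms in Theorem 4 are necessary, or whether that theorem holds for the unbounded soft threshold.

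## Appendix A: Proof of Theorem 2

We first give two tools that are also used in Appendix B. The argument follows the pattern of the small-ball method [22] and uses the contraction principle [23], which we reprove in the form needed.

Let $\mathcal F$ be generated by $e$, $\Gamma$, the active signs and the frozen states. Then $\Psi$ is $\mathcal F$-measurable, and the active outputs are independent given $\mathcal F$. For $n\in\Gamma$, let $\omega_n\ge0$ be a bounded weight depending only on $\mathcal F$ and $a_n^*$. Define

$$X_n=\omega_n\psi_n,\qquad\bar X_n(d_n)=\mathbb E[X_n(d_n)\mid\mathcal F].$$

Let $\xi_n=2\varepsilon_n\omega_n$ on $\Gamma$ and $\xi_n=0$ elsewhere, where the $\varepsilon_n$ are independent uniform signs.

**Lemma 3.** *For an $\mathcal F$-measurable penalty $\Pi$, and suprema over a fixed set,*

$$\mathbb E\sup_d\Big\{\sum_{n\in\Gamma}(\bar X_n-X_n)(d_n)-\Pi(d)\Big\}\le\mathbb E\sup_d\{\xi^Td-\Pi(d)\}.$$

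*Proof.* Work conditionally on $\mathcal F$. By Jensen's inequality, we may replace $\bar X_n$ by an independent copy $X_n'$ of $X_n$. By symmetry, we may multiply $X_n'-X_n$ by $\varepsilon_n$. Splitting the supremum into two halves then gives the bound $\mathbb E\sup_d\{2\sum_n\varepsilon_nX_n(d_n)-\Pi(d)\}$.

Fix everything except one sign $\varepsilon_n$, and let $F(d)$ collect the other terms. The average over $\varepsilon_n$ is

$$\tfrac12\sup_{d,d'}\{F(d)+F(d')+2X_n(d_n)-2X_n(d_n')\}\le\tfrac12\sup_{d,d'}\{F(d)+F(d')+2\omega_n|d_n-d_n'|\},$$

because $X_n$ is $\omega_n$-Lipschitz. By symmetry in $d$ and $d'$, the absolute value can be dropped. This replaces $X_n(d_n)$ by $\omega_nd_n$. Repeat for each $n$. ∎

The second tool is an identity. For $\mu\ge0$, let $J=(G_\Gamma+\mu I)^{-1}$ and $\zeta=(GJ\xi)_{\Gamma^c}$. Then

$$\xi^Td=\langle\Phi J\xi,\Phi d\rangle+\mu\langle J\xi,d\rangle-\zeta^Td_{\Gamma^c},\qquad\|\Phi J\xi\|^2+\mu\|J\xi\|^2=\xi^TJ\xi. \tag{8}$$

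In particular, $\|\zeta\|^2\le L\,\xi^TJ\xi$.

*Proof of Theorem 2.* Take $\omega_n=\kappa A$, $\mu=0$ and $d\in[-2A,2A]^N$. By part 3 of Theorem 1,

$$\bar X_n(d_n)\ge\int_0^A(|d_n|-s)_+\,ds\ge\tfrac38d_n^2 .$$

Let $\Pi(d)=\Psi(d)/\theta-\frac38\|d_{\Gamma^c}\|^2$. By (3), every feasible $a$ satisfies

$$\tfrac38\|\tilde a\|^2-\frac{\Delta(a)}\theta\le\Big[\sum_{n\in\Gamma}(\bar X_n-X_n)(\tilde a_n)-\Pi(\tilde a)\Big]+\sum_{n\in\Gamma}\Big(\kappa A-\frac{2\lambda}\theta\Big)\psi_n(\tilde a_n).$$

Since $\psi_n(\tilde a_n)\le A$, the last sum is at most $\theta N\kappa^2A^3/(8\lambda)$. By Lemma 3 and (8), the expected supremum of the bracket is at most

$$\mathbb E\Big[\frac\theta2\xi^TJ\xi+2A\sum_{n\notin\Gamma}\big(|\zeta_n|+A-m_n/\theta\big)_+\Big].$$

By (5), $\mathbb E\,\xi^TJ\xi\le4\kappa^2A^2zN$. Given $e$, $\Gamma$ and the signs $\varepsilon$, the vector $\zeta$ is fixed and each margin has density at most $2z/A$. The second term therefore has expectation at most

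$$2z\theta\,\mathbb E\sum_{n\notin\Gamma}(|\zeta_n|+A)^2\le4z\theta\,(4L\kappa^2A^2z+A^2)N .$$

Using $z\ge2$ and $\sigma\le\lambda$, the three contributions sum to at most $19.1\,L\kappa^2z^2A^2\theta N$. Multiply by $8/3$ and rename $3\theta/8$ as $\theta$. This proves (6).

For (7), Lemma 1 gives $W\le(1+\frac1{2\theta})Q+\frac12\mathcal E(\theta)$ for every $\theta$. Choosing $\theta=1/(t+1)$ yields

$$\frac{d}{dt}\big[(t+3)^2W\big]\le(t+3)\,\mathcal E\big(1/(t+1)\big).$$

The right side has expectation at most $3C_0N$. Integrate, and use $\|\tilde a\|^2\le2W$. ∎

## Appendix B: Proof of Theorem 3

Here $C$ denotes constants depending only on $L,\lambda,\sigma,P$. Set

$$\Omega=1/\varphi_R\ge4R,\qquad\beta=t^{-1/6},\qquad\mu=\beta^2,\qquad\theta=\beta^5 .$$

Take $\omega_n=\Omega\,1_{\{|e_n|\le R,\ |a_n^*|\le R\}}$, and write $d_n^-=(-s_nd_n)_+$. Let $\Gamma_R=\{n\in\Gamma:|e_n|\le R\}$. For $n\in\Gamma_R$, part 1 of Theorem 1 shows that $a_n^*$ has conditional density at least $\varphi_R$ on $s_n(0,R)$. Hence

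$$\bar X_n(d_n)\ge\tfrac12\min(d_n^-,R)^2 .$$

Let $\mathcal X$ be the supremum on the left of Lemma 3, taken over $\mathbb R^N$ with $\Pi(d)=\Psi(d)/\theta+\beta\|d\|^2$. By (8) and completing squares,

$$\mathbb E\mathcal X\le\mathbb E\Big[\beta\,\xi^TJ\xi+\frac1{2\beta}\sum_{n\notin\Gamma}\big(|\zeta_n|-m_n/\theta\big)_+^2\Big].$$

We bound both terms by varying $b_n$ with everything else fixed.

First, $a_n^*$ is nondecreasing in $b_n$. On each interval where $\Gamma\ni n$ and the signs are constant, its slope is $(G_\Gamma^{-1})_{nn}\ge J_{nn}$. Thus $\mathbb E[J_{nn}1_{\{|a_n^*|\le R\}}]\le2R/\sigma$, and $\mathbb E\,\xi^TJ\xi\le2\Omega^3N/\sigma$.

Second, on the interval of $b_n$ where node $n$ is silent, $a^*$ and $\zeta_n$ are constant and $m_n$ has slope $\pm1$. Integrating $(|\zeta_n|-m_n/\theta)_+^2$ over $b_n$ gives at most $2\theta|\zeta_n|^3/(3\sigma)$. Since $\|J\Phi^T\|\le1/(2\sqrt\mu)$, the variable $\zeta_n$ is a sum of random signs with variance at most $\Omega^2/\mu$. Its third absolute moment is therefore at most $3\Omega^3\mu^{-3/2}$.

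Together these bounds give $\mathbb E\mathcal X\le3\beta\Omega^3N/\sigma$.

Now take $a=a(t)$ and $Y=\sum_{n\in\Gamma_R}\min(\tilde a_n^-,R)^2$. By (3),

$$\tfrac12Y\le\mathcal X+\Big(\frac\Omega{2\lambda}+\frac1\theta\Big)\Delta+\beta\|\tilde a\|^2 .$$

Since $|w_n|\le\lambda$, we have $\mathbb EW(0)\le CN$. Lemma 1 then gives $\mathbb E\Delta\le CN/t$ and $\mathbb E\|\tilde a\|^2\le CN$. Hence $\mathbb EY\le C\Omega^3t^{-1/6}N$.

Every active node has $\tilde a_n^-\le|a_n^*|+\psi_n(\tilde a_n)$. If $|a_n^*|+|x_n|\le R$, then also $n\in\Gamma_R$ and $\tilde a_n^-\le\min(\tilde a_n^-,R)+\psi_n(\tilde a_n)$. Therefore

$$\sum_{n\in\Gamma}\tilde a_n^-\le\sqrt{NY}+\frac1R\sum_n(|a_n^*|+|x_n|)^2+\frac\Delta{2\lambda}. \tag{9}$$

It remains to control the coefficients that move away from zero. Let $h_n(s)=\lambda|s|-b_ns$, and put $\tilde a_n^-=0$ for silent nodes. Since $|b_n|\le\lambda/2$,

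$$h_n(a_n)-h_n(a_n^*)\ge\tfrac\lambda2|\tilde a_n|-2\lambda\tilde a_n^- .$$

The sum of the left sides is at most $\Delta+\|y-\Phi a^*\|\,\|\Phi\tilde a\|$. This is at most $\Delta+\|y\|\sqrt{2\Delta}$, because $V(a^*)\le V(0)$. Thus

$$\|\tilde a\|_1\le4\sum_{n\in\Gamma}\tilde a_n^-+\frac2\lambda\big(\Delta+\|y\|\sqrt{2\Delta}\big).$$

Insert (9) and take expectations. ∎

## Appendix C: Proof of Lemma 2

We use two standard inequalities.

- If $F$ is convex and 1-Lipschitz and its arguments are independent in $[0,1]$, then $\mathbb P(F>\mathbb EF+s)\le\exp(-s^2/2)$ [24, Th. 6.10].
- Let $M_j$ be independent centered symmetric $N\times N$ matrices with $M_j\preceq rI$ and $\|\sum_j\mathbb EM_j^2\|\le\varsigma$. Then $\mathbb P(\lambda_{\max}(\sum_jM_j)\ge s)\le N\exp\big(-\frac{s^2/2}{\varsigma+rs/3}\big)$ [25, Th. 1.4].

The plan is to obtain $S\cup\mathcal T$ from a larger set by two rounds of random deletion, as in sprinkling arguments in percolation. The first round bounds the diagonal of the regularized inverse Gram matrix. The second bounds its norm.

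*Step 1: Enlargement.* Let $p=1/(16zL)$, $H=Z^{1/2}GZ^{1/2}$ and

$$\tilde H=H\big(I-4p(I+H)\big)^{-1},\qquad\text{so that}\qquad H\preceq\tilde H\preceq2H .$$

Let $\tilde S$ be determinantal with kernel $\tilde H$. Since $\tilde H(I+\tilde H)^{-1}=H(I+H)^{-1}/(1-4p)$, deleting each element of $\tilde S$ independently with probability $4p$ gives a set with the law of $S$.

Let $\tilde{\mathcal T}$, $O_1$ and $O_2$ be independent of $\tilde S$ and of each other, and let them contain each index independently with probabilities $2q$, $p$ and $p$. Put

$$U_0=\tilde S\cup\tilde{\mathcal T},\qquad U_1=U_0\setminus O_1,\qquad U_2=U_1\setminus O_2 .$$

Given $\tilde S$, indices belong to $S\cup\mathcal T$ independently. The probability is $1-4p(1-q)\le(1-p)^2$ inside $\tilde S$, and $q\le2q(1-p)^2$ outside it. We can therefore couple the sets so that $S\cup\mathcal T\subseteq U_2$, and it suffices to prove $G_{U_2}\succeq\rho I$.

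Write $J_i=(G_{U_i}+\rho I)^{-1}$, $\tilde J=(G_{\tilde S}+\rho I)^{-1}$ and $E(d)=\|\Phi d\|^2+\rho\|d\|^2$.

*Step 2: A weighted trace.* Fix $n$. Let $h$ be diagonal with $h_{jj}=G_{jn}$ for $j\ne n$ and $h_{nn}=0$. Then $\|h\|^2\le\rho^2/\ell$ and $\operatorname{tr}h^2\le L$.

Put $\tau=\operatorname{tr}(h\tilde Jh)$ and $k=\ell/\rho$. We have $0\preceq kh\tilde Jh\preceq I$ and $\tilde J\preceq2Z^{1/2}\tilde H_{\tilde S}^{-1}Z^{1/2}$. By (5),

$$\mathbb E\exp(k\tau/2)\le\mathbb E\det(I+kh\tilde Jh)\le\exp(2kzL).$$

So $\tau\le4zL+6\rho\le5zL$, except with probability $N^{-3}$.

For $j\notin\tilde S$, let $\chi_j=(I-\tilde JG)\mathbf 1_j$, where $\mathbf 1_j$ is the $j$th coordinate vector. Every Schur complement of $G_{U_0}+\rho I$ is at least $\rho I$, so block inversion gives

$$J_0\preceq\tilde J+\rho^{-1}\sum_{j\in\tilde{\mathcal T}\setminus\tilde S}\chi_j\chi_j^T .$$

Since $\|\tilde J\Phi^T\|\le1/(2\sqrt\rho)$, each $\|h\chi_j\|^2$ is at most $\rho/\ell$. Moreover,

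$$\sum_{j\notin\tilde S}\|h\chi_j\|^2\le L+\operatorname{tr}(h\tilde JG^2\tilde Jh)\le L(1+\tau).$$

By the Chernoff bound, the sum over $j\in\tilde{\mathcal T}\setminus\tilde S$ is at most $4qL(1+\tau)+3\rho$, except with probability $N^{-3}$. On these events,

$$\operatorname{tr}(hJ_0h)\le5\tau+7\le30zL .$$

*Step 3: The diagonal.* Condition on $U_0$, and let $\xi_j=1-1_{\{j\in O_1\}}/p$. These variables are independent and centered, with variance at most $1/p$. If $d$ is supported on $U_1$, then $\xi_jd_j=d_j$ for every $j$. Since $G_{nn}=1$,

$$|d_n|=\big|(Gd)_n-(h\xi)^Td\big|\le\big(1+\|J_0^{1/2}h\xi\|\big)\sqrt{E(d)} .$$

The mean of $\|J_0^{1/2}h\xi\|$ is at most $\sqrt{30zL/p}\le22zL$. As a function of the indicators of $O_1$, this norm is convex with Lipschitz constant $\sqrt{\rho/\ell}/p$. It therefore exceeds its mean by at most $\sqrt{6\rho}/p\le zL$, except with probability $N^{-3}$.

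Now $(J_1)_{nn}$ is the supremum of $d_n^2/E(d)$ over vectors supported on $U_1$. A union bound over $n$ shows that, except with probability $3/N^2$,

$$\max_n(J_1)_{nn}\le\Lambda:=576(zL)^2 .$$

*Step 4: The norm.* Condition on such a set $U_1$, and let $\Xi$ be diagonal with entries $1-1_{\{j\in O_2\}}/p$. If $d$ is supported on $U_2$, then

$$\|d\|^2=d^T\Xi d\le\lambda_{\max}\big(J_1^{1/2}\Xi J_1^{1/2}\big)E(d).$$

The matrix $J_1^{1/2}\Xi J_1^{1/2}$ is a sum of independent centered rank-one terms, with $r=\Lambda$ and $\varsigma=\Lambda/(p\rho)$. Its largest eigenvalue exceeds $1/(2\rho)$ with probability at most

$$N\exp\big(-p/(9\Lambda\rho)\big)\le N^{-2}.$$

Otherwise $2\rho\|d\|^2\le\|\Phi d\|^2+\rho\|d\|^2$ for all such $d$, which says that $G_{U_2}\succeq\rho I$. ∎
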